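\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,parskip,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bdry}{\partial}

\begin{document}
\title{Gaps in the bridge spectrum of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bridge spectrum of a knot in $S^3$ is the strictly decreasing sequence of its genus $g$ bridge numbers. This paper shows that not every strictly decreasing sequence is a bridge spectrum, and gives hyperbolic knots whose spectra have arbitrarily many, arbitrarily large gaps.
\end{abstract}

\section{Introduction}

A knot $K\subset S^3$ is in \emph{$(g,b)$--position} if it meets each handlebody of a genus $g$ Heegaard splitting in $b$ trivial arcs. The \emph{genus $g$ bridge number} $b_g(K)$ is the least such $b$ (see Doll \cite{Doll}), and we set $b_g(K)=0$ when $K$ is isotopic into the Heegaard surface. Tubing along one bridge raises $g$ by one and lowers $b$ by one. Hence the \emph{bridge spectrum}
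\[ (b_0(K),\,b_1(K),\,\dots,\,0) \]
is strictly decreasing. It has a \emph{gap at genus $g$} if $b_g(K)\le b_{g-1}(K)-2$. Which sequences occur as bridge spectra?

A knot with a bridge sphere of high distance has no gaps (\cite{Tomova}, see \cite{Zupan}), while a torus knot has spectrum $(b,0)$. In \cite{Zupan}, Zupan computes the spectra of iterated torus knots, finds among them knots with any number of gaps, and asks whether every strictly decreasing sequence is the spectrum of a knot. As far as we know, no restriction on long or steep spectra beyond strict decrease has been found. We answer Zupan's question in the negative: a large gap at genus two can force a gap at genus one.

\begin{theorem}\label{intro1}
Let $K$ be a knot with $b_2(K)=0$ and $b_0(K)\ge 32$. Then $b_1(K)\le b_0(K)-2$. In particular, for $x\geq 32$ no knot has bridge spectrum $(x,x-1,0)$.
\end{theorem}

This is Theorem~\ref{thm:main}, proven in section~\ref{sec:bounds}.

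We have not tried to optimize the constant, but some lower bound on $b_0(K)$ is needed. The pretzel knot $P(3,3,3)$ has three bridges, has tunnel number two, and lies on a genus two Heegaard surface, so its spectrum is $(3,2,0)$.

Zupan's knots with several gaps are satellites. Bowman, Taylor, and Zupan \cite{BTZ} found the first hyperbolic knots with two arbitrarily large gaps, and we know of no earlier hyperbolic examples with more than two. We show that any number is possible, with each drop as steep as one likes.

\begin{theorem}\label{intro2}
Let $n\ge 1$ and let $f\colon\N\to\N$ be any function. There is a hyperbolic knot $K\subset S^3$ such that
\[ b_{g-1}(K)>f(b_g(K)) \qquad\text{for } g=1,\dots,n. \]
\end{theorem}

This is Theorem~\ref{thm:gaps}, proven in section~\ref{sec:twisting}.

Both proofs grow out of the catching surface method of Baker, Gordon, and Luecke \cite{BGL}, as used by Baker, Bowman, and Luecke \cite{BBL} for knots in handlebodies. A surface of bounded Euler characteristic that meets a second surface in many essential arcs must contain a long family of parallel arcs. In those papers the family leads to a contradiction, and so twisting along an annulus drives up the bridge number. Theorem~\ref{intro2} applies this to several annuli at different scales. In Theorem~\ref{intro1} we use the family constructively. It shows that two stretches of the knot run side by side, so that a single handle can absorb two bridges.

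For knots of tunnel number one we prove the stronger inequality $b_1\le\max(1,b_0/2)$. So we ask the following.

\begin{question}
Is there an $\epsilon>0$ such that $b_1(K)\le(1-\epsilon)b_0(K)$ whenever $b_2(K)=0$?
\end{question}

\begin{question}
Among knots of a fixed tunnel number, does a sufficiently large bridge number force a gap at genus one?
\end{question}

Here is the plan of the paper. In section~\ref{sec:tracks} we show how parallel strands produce a gap. In section~\ref{sec:tunnel} we treat tunnel number one knots. In section~\ref{sec:catching} we use a genus two Heegaard surface containing the knot as a catching surface. In section~\ref{sec:bounds} we assemble these into Theorem~\ref{intro1}. In section~\ref{sec:twisting} we twist along annuli to prove Theorem~\ref{intro2}.

\section{Tracks}\label{sec:tracks}

Fix a height function $h$ on $S^3$ with two critical points. Its regular level sets are the \emph{level spheres}, and $b_0(K)$ is the least number of maxima of a Morse embedding of $K$. A forest properly embedded in a handlebody is \emph{trivial} if it is parallel into the boundary.

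\begin{definition}\label{def:track}
A graph $\Gamma\subset S^3$ is \emph{upright} if $h$ is Morse on its edges and each vertex is trivalent, with two edges leaving it upward and one downward. A \emph{track} for a knot $K$ is an upright graph $\Gamma$ together with a thin orientable ribbon surface $R$ that has spine $\Gamma$ and contains $K$. The \emph{weight} of a maximum of $\Gamma$ is the number of points in which $K$ meets the arc that cuts across $R$ at that maximum.
\end{definition}

\begin{lemma}\label{lem:track}
Suppose $K$ has a track whose weights sum to $x$, and one of the weights is $k<x$. Then $b_1(K)\le x-k$.
\end{lemma}

\begin{proof}
Pull the maxima of $\Gamma$ upward along vertical arcs that miss the rest of $\Gamma$. We obtain a level sphere $Q$ that lies below all maxima and above all minima and vertices. Let $B_+$ and $B_-$ be the balls above and below $Q$. Then $R\cap B_+$ consists of unknotted rectangles, one for each maximum. We may assume that $K$ crosses each rectangle in as many parallel arcs as its weight.

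Choose a positive side of $R$. We claim that $R\cap B_-$ is parallel into $Q$ through product regions lying on its positive side. Rotate $R$ about $\Gamma$ so that its positive side faces upward at each minimum, and so that elsewhere below $Q$ it meets the level spheres in short arcs. Now let a level sphere rise from the bottom of $B_-$. At a minimum, a small U-shaped piece of $R$ appears whose positive side faces the level sphere. At a vertex, one arc of intersection splits in two. At all other heights the picture changes by isotopy. Each of these changes preserves the stated parallelism, which proves the claim.

Let $N\subset B_+$ be a thin product neighborhood of the rectangle of weight $k$. Then $H_+=\overline{B_+-N}$ and $H_-=B_-\cup N$ form a genus one Heegaard splitting, and $K\cap H_+$ consists of $x-k$ trivial arcs. The half of $N$ on the positive side of $R$, together with the product regions above, shows that $R\cap H_-$ is parallel into $\bdry H_-$. Since $x>k$, the set $K\cap H_-$ consists of $x-k$ arcs. They lie in $R\cap H_-$, so they are trivial.
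\end{proof}

We will also need the following standard fact.

\begin{lemma}\label{lem:arc}
Let $\alpha$ be an arc properly embedded in a solid torus. If the exterior of $\alpha$ is a handlebody, then $\alpha$ is trivial.
\end{lemma}

\begin{proof}
Attaching a $2$--handle to the exterior along the meridian of $\alpha$ gives a handlebody. By \cite{Gordon}, some meridian disk of the exterior meets this curve once. That disk makes $\alpha$ parallel into the boundary.
\end{proof}

\section{Tunnel number one knots}\label{sec:tunnel}

In this section we use Cho and McCullough's description of unknotting tunnels \cite{CM1}, which we first recall.

Let $H\subset S^3$ be an unknotted genus two handlebody. For a non-separating meridian disk $\tau$ of $H$, let $K_\tau$ be the core of the solid torus obtained by cutting $H$ along $\tau$. Every tunnel number one knot is some $K_\tau$. The disk $\tau$ is \emph{primitive} when $K_\tau$ is the unknot. A \emph{triple} is a set of three disjoint, pairwise non-isotopic, non-separating meridian disks.

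A non-primitive disk $\tau$ is reached by a \emph{principal path}. This is a finite sequence of triples that starts with a triple of primitive disks. Each step replaces one disk by a non-primitive disk, the disk introduced at one step is kept at the next, and the last disk introduced is $\tau$. If the last triple is $\{\lambda,\rho,\tau\}$, then $\tau$ is \emph{regular} when neither $\lambda$ nor $\rho$ is primitive. If $\tau$ is not regular, then $b_1(K_\tau)\le1$. For regular disks we have the following strengthening of the leveling theorem of Goda, Scharlemann, and Thompson \cite{GST}.

\begin{theorem}[Tunnel Leveling Addendum, \cite{CM2}]\label{thm:CM}
If $\tau$ is regular with last triple $\{\lambda,\rho,\tau\}$, then $b_0(K_\tau)=b_0(K_\lambda)+b_0(K_\rho)$.
\end{theorem}

A triple $\{\lambda,\rho,\tau\}$ is dual to a spine $\Theta$ of $H$ with edges $e_\lambda,e_\rho,e_\tau$, and $K_\tau=e_\lambda\cup e_\rho$. Suppose $\rho$ is replaced by a new disk. Cutting $H$ along $\lambda\cup\tau$ gives a ball around $e_\rho$, and the new spine meets this ball in an unknotted H--shaped tree. This tree can be concentrated near any chosen subarc of $e_\rho$. Along the rest of $e_\rho$ the new spine consists of two parallel strands. At each old vertex, one strand continues along $e_\lambda$ and the other along $e_\tau$.

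The next proof runs the efficient cabling construction of \cite{CM2} with respect to a Heegaard torus.

\begin{prop}\label{prop:tunnel}
If $K$ has tunnel number one, then $b_1(K)\le\max(1,b_0(K)/2)$.
\end{prop}

\begin{proof}
We may assume $K=K_\tau$ with $\tau$ regular. We show that there is a genus one Heegaard splitting $S^3=U\cup U'$ with the following properties.
\begin{enumerate}
\item $\Theta\cap U$ and $\Theta\cap U'$ are trivial forests, and $e_\tau$ lies in the interior of $U$.
\item The edges $e_\lambda$ and $e_\rho$ meet $U'$ in $n_\lambda\ge1$ and $n_\rho\ge1$ arcs respectively, where
\[ 2n_\lambda\le b_0(K_\rho)\qquad\text{and}\qquad 2n_\rho\le b_0(K_\lambda). \]
\end{enumerate}
Given this, $K_\tau$ is in $(1,n_\lambda+n_\rho)$--position, and Theorem~\ref{thm:CM} finishes the proof.

We use two observations. First, doubling an edge of a trivial forest as above gives a trivial forest, since any twisting of the two strands can be undone by moving their endpoints. Second, an unknotted tree in a neighborhood of a trivial arc is trivial. Indeed, a neighborhood of the arc and its bridge disk is a ball, the tree is parallel into the boundary of that ball, and the parallel tree can be slid off the frontier of the ball.

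We induct along the principal path. The first regular disk $\tau$ replaces a primitive disk $\pi$ in a triple $\{\pi,\lambda,\rho\}$. Let $U'$ be a neighborhood of the unknot $K_\pi$, and let $U$ be the complementary solid torus. By Lemma~\ref{lem:arc}, the arc $e_\pi\cap U$ is trivial. Place the new H--shaped tree near this arc. Then (1) holds, and $n_\lambda=n_\rho=1$. Since $K_\lambda$ and $K_\rho$ are non-trivial, (2) holds as well.

All later disks on the path are regular. Suppose that (1) and (2) hold for $\{\lambda,\rho,\tau\}$, and that the next step replaces $\rho$ by $\tau'$. Place the new tree near one arc of $e_\rho\cap U'$. Then (1) holds for $\{\lambda,\tau,\tau'\}$ with the roles of $U$ and $U'$ exchanged.

It remains to count arcs in $U$. Apart from the component containing $e_\tau$, the old forest in $U$ has $n_\lambda-1$ arcs of $e_\lambda$ and $n_\rho-1$ arcs of $e_\rho$. The component containing $e_\tau$ becomes three arcs, one in the new $e_\tau$ and two in the new $e_\lambda$. Thus the new $e_\tau$ meets $U$ in $n_\rho$ arcs, and the new $e_\lambda$ meets $U$ in $n_\lambda+n_\rho$ arcs. We have $2n_\rho\le b_0(K_\lambda)$, and by Theorem~\ref{thm:CM} we have $2(n_\lambda+n_\rho)\le b_0(K_\tau)$. This is (2) for the new triple.
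\end{proof}

\section{Catching surfaces}\label{sec:catching}

Throughout this section $S^3=V\cup_\Sigma W$ is a genus two Heegaard splitting and $K\subset\Sigma$ is a non-trivial knot. Let $x=b_0(K)$, let $X$ be the exterior of $K$, and let $F=\Sigma\cap X$. Then $\chi(F)=-2$, no component of $F$ is a disk or an annulus, and $\bdry F$ consists of two longitudes. The surface $F$ plays the part of the catching surface.

\subsection{Families of edges}

The \emph{width} of a Morse embedding of $K$ is the total number of points in which it meets a collection of level spheres, one between each two consecutive critical values. Among the embeddings with exactly $x$ maxima, choose one of least width. A \emph{middle slab} is an interval between consecutive critical values that has a minimum at the bottom and a maximum at the top.

\begin{lemma}[cf.\ Lemma 4.4, \cite{Gabai}]\label{lem:gabai}
After an isotopy of $F$, each middle slab contains a level sphere $Q_i$, transverse to $F$, such that each component of $\bdry F$ meets each meridian in $Q_i\cap\bdry X$ once, and no arc of $F\cap Q_i$ is boundary-parallel in $F$.
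\end{lemma}

\begin{proof}
Put $F$ in Morse position with its boundary transverse to the level meridians. Gabai's argument shows that if some middle slab contains no such sphere, then the width of $K$ can be reduced. The reduction pushes an arc of $K$ lying above a level sphere, and an arc lying below it, onto that sphere across subdisks of $F$. It does not increase the number of maxima, so it contradicts our choice of embedding.
\end{proof}

Let $Q=\bigcup Q_i$. We call the points of $K\cap Q$ \emph{punctures}. Between two consecutive spheres $Q_i$, all maxima lie below all minima. Hence each component of $K-Q$ contains at most one critical point.

\begin{definition}
An \emph{edge} is an arc of $F\cap Q$. We extend edges, and subsurfaces of $F$, inside $\Sigma$ until they reach $K$, so that each edge joins two punctures. An edge is a \emph{loop} if these punctures coincide. A \emph{family} is the set of all edges in one parallelism class in $F$. A family spans a rectangle in $F$, and the two sides of this rectangle on $\bdry F$ determine subarcs of $K$, the \emph{sides} of the family.
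\end{definition}

The edges are disjoint essential arcs in $F$. As in the proof of Theorem~4.1 of \cite{BBL}, there are therefore at most $-3\chi(F)=6$ families.

Consider the rectangle between two consecutive edges of a family. Its sides are components of $K-Q$. They leave the first edge on the same side of the same level sphere, and they end on a common level sphere. So either both contain a maximum, both contain a minimum, or both are monotone. If the first edge is a loop, the two sides are the same arc of $K$, and the second edge is a loop too. Thus either all edges of a family are loops or none is.

\begin{lemma}\label{lem:count}
If $x\ge19$, then some family has a side containing at least six critical points.
\end{lemma}

\begin{proof}
There are at most twelve sides, so one component of $\bdry F$ carries at most six. On this component, consecutive sides are separated by a single component of $K-Q$. If every side had at most five critical points, we would have $2x\le 6\cdot5+6$.
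\end{proof}

\begin{prop}\label{prop:family}
Assume $x\ge6$. If a family without loops has a side containing at least six critical points, then $b_1(K)\le x-2$.
\end{prop}

\begin{proof}
Number the critical points of $K$ in order as $c_j$, $j\in\Z/2x$. The family matches the critical points on one side with critical points of the same type on the other. This matching $\phi$ has the form $c_j\mapsto c_{j+d}$ or $c_j\mapsto c_{d-j}$, with $d$ even.

In the first case $d\ne0$, since otherwise the edges are loops. So three consecutive critical points are disjoint from their images unless $d=\pm2$. If $d=-2$, we exchange the two sides to get $d=2$. In the second case, at most one of our six critical points is fixed. So three consecutive ones are not fixed, and they are disjoint from their images.

In either case call the three points $c_1,c_2,c_3$. Replacing $h$ by $-h$ if necessary, we may assume that $c_2$ is a maximum. Let $B\subset\Sigma$ be the part of the family's rectangle that runs from the edge just before $c_1$ to the edge just after $c_3$. Let $s\ni c_2$ and $s'\ni\phi(c_2)$ be its sides. We find a spine $\Gamma$ of $K\cup B$ that can be made upright.

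Suppose first that $\{c_1,c_2,c_3\}$ is disjoint from its image. Then $s$ and $s'$ are disjoint. Let $e,e'$ be the edges at the ends of $B$. Collapsing $B$ from $s'$ gives
\[ \Gamma=(K-\operatorname{int}s')\cup e\cup e'. \]
At each end of $s$ and $s'$, the knot enters $B$ going downward. Tilt the level arcs $e$ and $e'$ slightly so that they rise away from $s$. Then $\Gamma$ is upright, with vertices at the ends of $s$.

Otherwise $\phi(c_j)=c_{j+2}$, and $s,s'$ overlap near $c_3$. Let $p_0,\dots,p_5$ be the endpoints, in order along $K$, of the components of $K-Q$ containing $c_1$, $c_3$, and $c_5$. Thus $s=[p_0,p_3]$ and $s'=[p_2,p_5]$. The family contains edges $e_0,e_1,e_3$, where $e_i$ joins $p_i$ to $p_{i+2}$, and these lie in one level sphere. Collapse the part of $B$ between $e_1$ and $e_3$ from $[p_3,p_5]$. Then collapse the part between $e_0$ and $e_1$ from $[p_2,p_3]$. This gives
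\[ \Gamma=\bigl(K-(p_2,p_5)\bigr)\cup e_0\cup e_1\cup e_3. \]
Tilt $e_0$ so that it rises from $p_0$ to $p_2$, and tilt $e_1\cup e_3$ so that it rises from $p_1$ to $p_5$. Then $\Gamma$ is upright, with vertices $p_0$ and $p_1$.

In both cases the maxima of $\Gamma$ are those of $K$ other than $\phi(c_2)$. A regular neighborhood of $K\cup B$ in $\Sigma$ is orientable, and it can be isotoped to a thin ribbon $R$ about $\Gamma$, carrying $K$ with it. The arc across $R$ at $c_2$ comes from an arc that crosses $B$ and meets $K$ in $c_2$ and $\phi(c_2)$. The arc at any other maximum meets $K$ once. So we have a track of total weight $x$ in which $c_2$ has weight two. Now apply Lemma~\ref{lem:track}.
\end{proof}

\subsection{Loops}

The catching surfaces of \cite{BGL,BBL} have coherently oriented boundary, and the Parity Rule then excludes loops. Our surface $F$ need not have this property. When a loop is present we use instead that $\Sigma$ is a Heegaard surface.

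\begin{prop}\label{prop:loop}
Assume $F$ is incompressible in $X$. Let $S$ be a $2$--sphere transverse to $\Sigma$. Suppose that every component of $S\cap\Sigma$ meets $K$ in at most $k$ points, and that some component $m$ meets $K$ exactly once. Then $b_1(K)\le k$.
\end{prop}

\begin{proof}
Every meridian disk of $V$ or $W$ meets $K$ at least twice. Indeed, a disk disjoint from $K$ compresses $F$, and if a disk meets $K$ once, then banding two copies of it along $K$ gives a meridian disk disjoint from $K$. In particular, $m$ bounds no disk in $V$ or $W$.

Surger $S$ along innermost disks in $\Sigma$, always keeping the sphere that contains $m$. We may thus assume that every curve of $S\cap\Sigma$ is essential in $\Sigma$. An innermost disk of $S$ is then a meridian disk $\Delta$, say of $V$. Its boundary $\delta$ is disjoint from $m$ and meets $K$ at most $k$ times.

Each curve of $S\cap\Sigma$ is an unknot to which $\Sigma$ gives the zero framing. A $(p,q)$--curve on the boundary of a solid torus has surface framing $pq$. Hence a curve of $S\cap\Sigma$ that is essential in the boundary of a solid torus of $V$ cut along $\Delta$ is a meridian or a preferred longitude of that solid torus. Let $U_1$ be the solid torus whose boundary contains $m$. Since $m$ bounds no disk in $V$, it is a preferred longitude of $U_1$, and so $U_1$ is unknotted.

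Suppose $\Delta$ is non-separating. Then $V$ is the union of $U_1$ and a $1$--handle. By Lemma~\ref{lem:arc}, the core of this handle is a trivial arc in the solid torus complementary to $U_1$. The knot $K$ consists of $|K\cap\delta|$ parallel copies of this arc together with the same number of arcs in $\bdry U_1$. Pushing the latter into $U_1$ puts $K$ in $(1,|K\cap\delta|)$--position, as required.

So suppose that $\Delta$ separates $V$ into solid tori $U_1$ and $U_2$. If some curve of $S\cap\Sigma$ is a meridian of $U_2$, we use its disk in place of $\Delta$ and finish as above. We assume there is no such curve and derive a contradiction. Let $E$ be the exterior of $U_1\cup U_2$, which is $W$ with a $2$--handle attached along $\delta$.

We first show that $E$ is reducible. If a curve $m'$ of $S\cap\Sigma$ is a longitude of $U_2$, then $E$ is the exterior of $m\cup m'$. This link lies in $S$, so it is an unlink. If there is no such $m'$, then every curve of $S\cap\Sigma$ is parallel in $\Sigma$ to $m$ or to $\delta$. Take a disk in $S$ bounded by a curve parallel to $m$, innermost among these. Cut it along $\Sigma$, and let $P$ be the piece adjacent to its boundary. The other boundary components of $P$ are parallel to $\delta$. Since $m$ is not null-homotopic in $V$, the surface $P$ lies in $W$. Capping off $P$ in the $2$--handle gives a compressing disk for $\bdry U_1$ in $E$. As $E$ has a second boundary component, it is reducible.

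The surface $\Sigma$ gives a Heegaard splitting of $E$ into $W$ and a compression body whose only essential disk, up to isotopy, is $\Delta$. By Haken's Lemma (see \cite{CG}), $\delta$ also bounds a disk in $W$. So $\Sigma$ is the connected sum along $\delta$ of the Heegaard tori $\bdry U_1$ and $\bdry U_2$. But then the preferred longitude $m$ of $U_1$ bounds a disk in $W$, a contradiction.
\end{proof}

\section{Bridge number bounds}\label{sec:bounds}

We now combine the preceding sections.

\begin{theorem}\label{thm:main}
Let $K$ be a knot with $b_2(K)=0$ and $b_0(K)\ge32$. Then $b_1(K)\le b_0(K)-2$. In particular, for $x\ge 32$ no knot has bridge spectrum $(x,x-1,0)$.
\end{theorem}

\begin{proof}
Place $K$ on a genus two Heegaard surface $\Sigma$ and use the notation of section~\ref{sec:catching}.

Assume first that $F$ is compressible. Then $K$ misses a meridian disk of $V$, say. So $K$ lies on the boundary of a solid torus whose core $J$ is a core of $V$, and $J$ has tunnel number at most one. Since $K$ is non-trivial, it winds $q\ge1$ times around $J$. If $q=1$, then $K$ is isotopic to $J$ and Proposition~\ref{prop:tunnel} applies. If $J$ is the unknot, then $b_1(K)=0$. Otherwise $K$ is a $q$--strand cable of a non-trivial knot with $q\geq2$, and $b_0(K)=q\,b_0(J)$ by Schubert \cite{Schubert}. Tubing along a bridge puts $J$ in $(1,b_0(J)-1)$--position. Since $K$ is a closed $q$--braid about $J$, we get
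\[ b_1(K)\le q\,(b_0(J)-1)\le b_0(K)-2. \]

Now assume that $F$ is incompressible. By Proposition~\ref{prop:family}, we may assume that each side of a family without loops contains at most five critical points. By Lemma~\ref{lem:count}, there is then a family of loops. Let $Q_i$ be a level sphere containing one of these loops. The loop closes up to a curve of $Q_i\cap\Sigma$ that meets $K$ once.

There are at most five families without loops. A side of such a family consists of at most six monotone arcs, so the family has at most six edges in $Q_i$. A curve of $Q_i\cap\Sigma$ that meets $K$ in $j\ge2$ points is made of $j$ edges, none of them a loop. Hence $j\le30$. Proposition~\ref{prop:loop} gives $b_1(K)\le30\le b_0(K)-2$.
\end{proof}

\section{Twisting along annuli}\label{sec:twisting}

In this section we construct hyperbolic knots with many gaps. Annulus twisting has been used to produce large bridge numbers in \cite{BGL,BBL,PZ}. The new point is to arrange several annuli so that each has a catching surface unaffected by twisting along the earlier ones.

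Let $A\subset S^3$ be an annulus with boundary $L^1\cup L^2$, and let $K$ be a knot transverse to $A$. Twisting $N$ times along $A$ is a homeomorphism of the exterior of $L^1\cup L^2$ supported near $A$. It takes $K$ to a knot $K^N$. Let $\mu_i$ be the meridian of $L^i$ and let $\lambda_i$ be the framing given by $A$. We use the following special case of the main theorem of \cite{BGL}.

\begin{theorem}[Theorem 1.2, \cite{BGL}]\label{thm:BGL}
Assume that the exterior of $K\cup L^1\cup L^2$ contains no essential annulus, and that $A$ is not isotopic into a genus $g$ Heegaard surface. Let $P$ be a connected oriented surface properly embedded in this exterior, with $\chi(P)<0$, such that
\begin{itemize}
\item any components of $\bdry P$ on $\bdry N(K)$ are meridians, and
\item for $i=1,2$, the curves of $\bdry P$ on $\bdry N(L^i)$ form a non-empty, coherently oriented collection, each in the class $p_i\mu_i+q_i\lambda_i$ with $p_i\ne0$.
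\end{itemize}
Then
\[ \max(b_g(K^N),1)\ge\frac12\left(\frac{\min(|q_1+Np_1|,|q_2-Np_2|)}{-36\chi(P)}-2g+1\right). \]
\end{theorem}

\begin{lemma}\label{lem:annuli}
For each $n$ there are disjoint annuli $A_1,\dots,A_n$ in $S^3$, with cores $J_1,\dots,J_n$, such that for each $g$ the following hold.
\begin{enumerate}
\item $A_1,\dots,A_g$ lie in distinct levels of a product neighborhood of a genus $g$ Heegaard surface.
\item $A_g$ is not isotopic into a Heegaard surface of genus $g-1$.
\item $A_g$ gives $J_g$ a non-zero framing, and $\operatorname{lk}(J_g,J_j)=0$ for $j<g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connected sum of $g$ right-handed trefoils lies on the connected sum of $g$ Heegaard tori, with surface framing $6g$. Its class in the homology of one handlebody is twice a primitive class. Its double branched cover has first homology $(\Z/3)^g$, so its tunnel number is at least $g$. It is therefore not isotopic into a Heegaard surface of genus $g-1$. We will take $J_g$ to be this knot and $A_g$ to be a thin neighborhood of it in the surface. This gives (2) and the first half of (3).

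Suppose $A_1,\dots,A_{g-1}$ have been placed as in (1). Stabilize the product neighborhood inside a vertical cylinder that misses them. Let $V_g\cup W_g$ be the splitting given by a new level lying above all the annuli. Then $H_1(V_g)=H_1(V_{g-1})\oplus\Z$, and $J_1,\dots,J_{g-1}$ represent classes in the first summand. Linking number makes $H_1(W_g)$ dual to $H_1(V_g)$, so some primitive class in $H_1(W_g)$ annihilates the first summand. By sliding handles, the homeomorphisms of $S^3$ that preserve the splitting act transitively on the primitive classes of $H_1(W_g)$ when $g\ge 2$. So we can place $J_g$ on the new level so that it represents twice this class. Then (1) and (3) hold.
\end{proof}

\begin{theorem}\label{thm:gaps}
Let $n\ge1$ and let $f\colon\N\to\N$ be any function. There is a hyperbolic knot $K\subset S^3$ such that $b_{g-1}(K)>f(b_g(K))$ for $g=1,\dots,n$.
\end{theorem}

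\begin{proof}
Take the annuli of Lemma~\ref{lem:annuli}, and write $\bdry A_g=L_g^1\cup L_g^2$. By Myers \cite{Myers} and Thurston's hyperbolization theorem, there is a knot $K_0$ such that $K_0\cup\bdry A_1\cup\dots\cup\bdry A_n$ is a hyperbolic link. Let $K$ be $K_0$ twisted $N_g$ times along each $A_g$. The twists commute, since the annuli are disjoint.

Twisting along $A_g$ amounts to Dehn filling along $\bdry A_g$, on slopes that tend to infinity with $N_g$. By Thurston's hyperbolic Dehn surgery theorem, there is an $N_0$ such that if every $N_g\ge N_0$, then $K$ is hyperbolic, and so is each link $K\cup\bdry A_g$. We choose $N_n,N_{n-1},\dots,N_1\ge N_0$ in this order. Suppose $N_{g+1},\dots,N_n$ have been chosen, and let $K'$ be $K_0$ twisted along $A_{g+1},\dots,A_n$ only.

We first bound $b_g(K)$ from above. Extend the product neighborhood of Lemma~\ref{lem:annuli}(1) to a sweepout of $S^3$. Keeping $\bdry A_1,\dots,\bdry A_g$ fixed, put $K'$ in Morse position for this sweepout, crossing $A_1,\dots,A_g$ vertically. Let $\beta_g$ be its number of maxima. Twisting along these annuli preserves levels. Hence $b_g(K)\le\beta_g$ for all choices of $N_1,\dots,N_g$.

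Next we bound $b_{g-1}(K)$ from below. By Lemma~\ref{lem:annuli}(3), we can tube a Seifert surface for $L_g^1$ so that it misses $\bdry A_j$ for all $j<g$, and so that it meets $L_g^2$ coherently in a non-empty set. Let $P$ be its restriction to the exterior of $K'\cup\bdry A_g$. Then $\chi(P)<0$. In the notation of Theorem~\ref{thm:BGL} we have $p_1\ne0$, $|q_1|=1$, $|p_2|=1$, and $q_2=0$.

Because $P$ misses $\bdry A_1,\dots,\bdry A_{g-1}$, twisting along $A_1,\dots,A_{g-1}$ carries $P$ to a surface for the twisted knot with the same Euler characteristic and the same $p_i,q_i$. The exterior of this twisted knot together with $\bdry A_g$ is homeomorphic to that of $K\cup\bdry A_g$, so it is hyperbolic. By Lemma~\ref{lem:annuli}(2), Theorem~\ref{thm:BGL} applies in genus $g-1$ and gives
\[ \max(b_{g-1}(K),1)\ge\frac12\left(\frac{N_g-1}{-36\chi(P)}-2g+3\right) \]
for all $N_1,\dots,N_{g-1}\ge N_0$. Choose $N_g$ so that the right-hand side exceeds $1$ and exceeds $f(t)$ for every $t\le\beta_g$. Then $b_{g-1}(K)>f(b_g(K))$, whatever the remaining choices are.
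\end{proof}

\end{document}
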